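\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}

\renewcommand\Pr{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\tpi{\tilde\pi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]

\title{A Short Proof for Stable Matching with Evolving Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kanade, Leonardos and Magniez studied stable matching when the preference
  lists drift by random adjacent swaps and can be observed only through
  comparisons. They showed how to keep the number of blocking pairs at
  $O((\log n)^2)$, in expectation and with high probability. We give a short,
  self-contained proof of this theorem. A deterministic observation about
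  binary insertion removes the analysis of Quicksort on evolving data, and one
  invariant accounts for the errors on both sides of the market.
\end{abstract}

\section{Introduction}

When an input is large and changes without notice, part of what an algorithm
knows about it is always out of date. The \emph{evolving data model} of
Anagnostopoulos, Kumar, Mahdian and Upfal~\cite{akmu} captures this situation.
The input undergoes small random changes, the algorithm probes it at a
comparable rate, and the output should stay nearly correct. The model has been
applied to sorting~\cite{akmu,besa,gkl}, to selection~\cite{akmu,hlsz} and to
graph problems~\cite{akmuv}.

Kanade, Leonardos and Magniez~\cite{klm} applied it to stable matching. Their
main theorem (Theorem~4.1 in the arXiv version) says that, starting from random
lists, one can maintain a matching with $O((\log n)^2)$ blocking pairs from time
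$O(n^2\log n)$ onwards. Their algorithm interleaves two processes. A slow one
re-sorts the lists of the proposing side. A fast one repeats the Gale--Shapley
algorithm, choosing each proposal by fresh comparisons among $O(\log n)$
candidates. Their proof imports two results of~\cite{akmu}, on the running time
and on the accuracy of randomized Quicksort when the order changes during the
sort.

We reprove this theorem (Theorem~\ref{thm.main}) without relying on any outside
result. We keep the matching process of~\cite{klm} and change the sorting
routine. The simplifications are as follows.

\begin{enumerate}[label=(\roman*)]
  \item We sort by binary insertion. Its cost is bounded whatever answers it
    receives, and $r$ swaps during the sort misplace no entry by more than $r$
    positions (Lemma~\ref{lem.sort}). Both facts are deterministic, and they
    replace the two results on Quicksort.
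  \item Every query of the matching process asks a player to keep the better
    of two candidates. One invariant therefore covers choosing a proposal,
    answering it, and the ageing of the output (Claim~\ref{claim.regret}). It
    replaces the two kinds of critical event in~\cite{klm} and the case
    analysis that goes with them.
  \item The only concentration inequality needed has a one-line proof
    (Lemma~\ref{lem.tail}).
\end{enumerate}
One algorithm serves for every exponent in the failure probability. Only the
proposing side needs random initial lists.

The plan of counting proposals by symmetry and charging blocking pairs to
critical swaps is due to~\cite{klm}. The coupon-collector argument goes back to
Wilson~\cite{wilson}; see also~\cite{knuth}. Lemma~\ref{lem.sort} builds on two
known ideas. Binary insertion finds a Hamiltonian path in any tournament (see
\cite{bn} for this connection with sorting). Huang, Liu, Sun and
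Zhang~\cite[proof of Theorem~1]{hlsz} observed that Quicksort identifies the top
$k$ entries if the $k$-th entry is not swapped while it runs. We apply an
observation of that kind to all $k$ at once.

\section{Preliminaries}

Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$, $\ell=\lceil\log_2n\rceil$ and
$a^+=\max\{a,0\}$. As in~\cite{klm}, a bound $X=O(f(n))$ holds \emph{in
expectation and with high probability} if $\E[X]=O(f(n))$ and, for each constant
$c$, there is a constant $c'$ with $\Pr[X>c'f(n)]\le n^{-c}$ for all large $n$.

\subsection{Stable matching}

The players are a set $A$ of $n$ men and a set $B$ of $n$ women. The list of a
player $z$ is a bijection $\pi_z$ from the opposite side to $[n]$. We say that
$z$ \emph{prefers} $u$ to $v$ if $\pi_z(u)<\pi_z(v)$. A man and a woman form a
\emph{blocking pair} of a perfect matching if each prefers the other to his or
her partner.

In the Gale--Shapley algorithm~\cite{gs}, an unmatched man proposes to a woman
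he has not yet approached. She accepts if she is unmatched, and otherwise keeps
one of her two suitors. A woman who has received a proposal stays matched, so an
unmatched man always has someone left to approach. Hence, however the choices
are made, there are at most $n^2$ proposals, and the algorithm ends with a
perfect matching exactly when every woman has received one.

\subsection{Model for evolving input}

In each time-step $t=1,2,\dots$ the algorithm makes one \emph{query}, asking one
player which of two others he or she currently prefers. Then $\alpha$
\emph{events} take place, where $\alpha\ge1$ is a fixed integer. An event draws
$(z,j)\in(A\cup B)\times[n-1]$ uniformly, independently of everything else, and
swaps the entries in positions $j$ and $j+1$ of $\pi_z$. Events are hidden from
the algorithm, and computation between queries takes no time. By \emph{time $t$}
we mean the end of step $t$. The initial lists are denoted $\pi_z^0$.

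\subsection{Sorting evolving permutations}

\emph{Binary insertion} builds a list one item at a time, placing each new item
by binary search. Whatever the answers, it makes at most $n\ell$ queries on $n$
items. Each search ends with the new item having lost a comparison to its
predecessor and won a comparison against its successor, where these exist. So,
by induction, \emph{every entry of the list has beaten the next entry in some
comparison}.

\begin{lemma}\label{lem.sort}
  Suppose that binary insertion is run on an evolving list within a period in
  which the list undergoes $r$ adjacent swaps. Let $\tpi$ be the output, and let
  $\pi$ be the true list at the end of the period. Then $|\tpi(u)-\pi(u)|\le r$
  for every item $u$.
\end{lemma}
\begin{proof}
  Call $j\in[n-1]$ a \emph{wall} if positions $j$ and $j+1$ are never swapped
  during the period. At most $r$ values of $j$ are not walls. If $j$ is a wall,
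  the set $S$ of the top $j$ items never changes, so no item outside $S$ ever
  beats an item of $S$. In the output, then, an item outside $S$ is never
  directly followed by an item of $S$. Thus $S$ fills the first $j$ positions of
  $\tpi$ as well as those of $\pi$. It follows that none of the
  $|\tpi(u)-\pi(u)|$ integers $j$ with
  $\min\{\tpi(u),\pi(u)\}\le j<\max\{\tpi(u),\pi(u)\}$ is a wall.
\end{proof}

\subsection{A tail bound}

\begin{lemma}\label{lem.tail}
  Let $N$ count the successes in a finite sequence of trials. Suppose that trial
  $i$ succeeds with probability at most $p_i$ given any past, and that
  $\sum_ip_i\le\mu$. Then $\Pr[N\ge2\mu+k]\le2^{-k}$ for all $k\ge0$.
\end{lemma}
\begin{proof}
  Apply Markov's inequality to $2^N$, using
  $\E[2^N]\le\prod_i(1+p_i)\le e^\mu\le2^{2\mu}$.
\end{proof}

\section{General Case: Algorithm and analysis}

The \emph{sorting process} uses the even time-steps and keeps an estimate
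$\tpi_x$ of the list of each man $x$. At time $0$ it draws independent uniform
bijections $\sigma_x:[n]\to B$ and sets $\tpi_x=\sigma_x^{-1}$. Time is cut into
\emph{slots} of $2n\ell$ steps, which are given to the men in cyclic order. In a
slot of $x$, binary insertion is applied to $\sigma_x(1),\dots,\sigma_x(n)$, in
that order, with queries to $x$. The result replaces $\tpi_x$ at the end of the
slot. A full cycle takes $2n^2\ell$ steps.

The \emph{matching process} uses the odd time-steps and performs runs of
Algorithm~\ref{alg.run}, one after another, with
\[
  d=17\alpha\ell .
\]
The matching maintained is the output of the last finished run (any matching,
until the first run ends). A proposal costs at most $2d$ queries, and so at most
$4d$ time-steps.

\begin{algorithm}
  \caption{\label{alg.run}One run of the matching process (after~\cite{klm})}
  \begin{algorithmic}[1]
    \State Copy the current estimates $\tpi_x$ and use these copies throughout
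    \State Make all players unmatched
    \While{some man is unmatched}
      \State $x\gets$ the first unmatched man
      \State $U\gets$ the women $x$ has not approached in this run, ordered by
        $\tpi_x$
      \State $y\gets$ the first entry of $U$ \Comment{A \emph{scan} begins}
      \For{each other $y'$ among the first $\min\{2d,|U|\}$ entries of $U$}
        \If{$x$ prefers $y'$ to $y$} $y\gets y'$ \Comment{Query to $x$}
        \EndIf
      \EndFor
      \State $x$ proposes to $y$
      \If{$y$ is unmatched or prefers $x$ to her partner}
        \Comment{Query to $y$, if matched}
        \State Match $x$ with $y$, releasing her former partner if there is one
      \EndIf
    \EndWhile
    \State\Return the matching
  \end{algorithmic}
\end{algorithm}

The idea of the analysis is this. The estimates are accurate to about $d$
positions, so a scan looks far enough. A run makes $O(n\log n)$ proposals and
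therefore lasts $O(n(\log n)^2)$ steps. In that time about one event in $n$
demotes the candidate whom a player currently favours, and each such event costs
at most one blocking pair.

The matching process has no effect on the lists or on the sorting process. So,
for each fixed time $s\ge0$, we may speak of \emph{the run started at $s$},
whether or not the algorithm really starts one then. We study this run first and
take a union bound over $s$ at the end. Write $\tpi_x$ for the copies it uses,
and let $\delta_x$ be the largest value that $|\tpi_x(u)-\pi_x(u)|$ takes, over
$u\in B$, from time $s$ to time $s+n^2$. The total error that a scan can fail to
cover is measured by
\[
  \Delta=\sum_{x\in A}(\delta_x-d)^+ .
\]

\begin{lemma}\label{lem.excess}
  If $s\ge2n^2\ell$, then $\Pr[\Delta\ge k]\le2^{-k}$ for all $k\ge1$.
\end{lemma}
\begin{proof}
  The slot that produced $\tpi_x$ is determined by $s$, and it ended at most
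  $3n^2\ell$ steps before time $s+n^2$. Charge to the pair $(x,u)$ every event on
  $\pi_x$ during this slot, and every later event, up to time $s+n^2$, that moves
  $u$ in $\pi_x$. By Lemma~\ref{lem.sort}, $|\tpi_x(u)-\pi_x(u)|$ is at most the
  charge of $(x,u)$ from time $s$ to time $s+n^2$. Given any past, an event hits
  $\pi_x$ with probability $1/(2n)$, and moves $u$ in $\pi_x$ with probability at
  most $1/(n(n-1))\le2/n^2$. For one pair, these bounds add up to at most
  \[
    2\alpha n\ell\cdot\frac1{2n}+3\alpha n^2\ell\cdot\frac2{n^2}=7\alpha\ell .
  \]
  If $\Delta\ge k$, then for some $m\ge1$ there are $m$ pairs, with distinct men,
  whose total charge is at least $md+k$. No event is charged to two such pairs,
  and $d\ge14\alpha\ell+3\ell$. For a fixed choice of pairs,
  Lemma~\ref{lem.tail} with $\mu=7\alpha\ell m$ therefore bounds the probability
  by $2^{-3\ell m-k}\le n^{-3m}2^{-k}$. There are at most $n^{2m}$ choices, and
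  $\sum_{m\ge1}n^{-m}\le1$.
\end{proof}

From now on, assume that the men's initial lists are uniform, and independent of
one another and of the women's initial lists. The assumption is used only in the
next lemma.

\begin{lemma}\label{lem.proposals}
  For all integers $s,P\ge0$, the run started at $s$ makes more than $P$
  proposals with probability at most $ne^{-P/n}$.
\end{lemma}
\begin{proof}
  Let each man $x$ refer to the woman $\sigma_x(i)$ by her \emph{ticket} $i$.
  Condition on the women's initial lists, on the draws $(z,j)$ of all events, and
  on the initial ranks $\pi_x^0\circ\sigma_x$ of the tickets of every man. Since
  the $\pi_x^0$ are independent and uniform, the $\sigma_x$ are still independent
  and uniform.

  Events act on positions, so the rank of every ticket at every time is now
  fixed. Sorting and scanning only compare tickets, and can be carried out without
  looking at $\sigma_x$. We may thus reveal $\sigma_x(i)$ only when this run has
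  $x$ propose to ticket $i$. Each proposal is then uniform over the women whom
  the proposer has not yet approached, given all earlier proposals.

  In particular, as long as a woman $y$ has received no proposal, the next one
  goes to her with probability at least $1/n$. She is missed by the first $P$
  proposals with probability at most $(1-1/n)^P\le e^{-P/n}$. A run continues
  only while some woman has been missed, so a union bound over $y$ finishes the
  proof.
\end{proof}

To count blocking pairs, we describe both sides in the same terms. Each player
holds a \emph{favourite} and has \emph{dismissed} some others.
\begin{itemize}
  \item A woman's favourite is her current partner, if any. She has dismissed
    the men she has refused or released during the run.
  \item A man's favourite is the value of $y$ in his current or latest scan, if
    any. When a scan begins, his dismissed set is reset to the entries of $U$
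    beyond the first $2d$. The loser of each comparison in the scan is then added
    to it.
\end{itemize}
Once the run ends, favourites and dismissed sets stay as they are, and everyone's
favourite is his or her partner.

\begin{definition}
  A \emph{regret} of a player $z$ is a player whom $z$ has dismissed but
  currently prefers to the favourite. An event on $\pi_z$ is \emph{critical} if
  it moves the favourite of $z$ down.
\end{definition}

\begin{claim}\label{claim.regret}
  Suppose that the run started at $s$ has ended by time $t\le s+n^2$, and that
  $K$ critical events occur from time $s$ to time $t$. Then its output has at
  most $K+2\Delta$ blocking pairs at time $t$.
\end{claim}
\begin{proof}
  Let $(x,y)$ be blocking. If $x$ proposed to $y$, then she dismissed him.
  Otherwise he dismissed her in his last scan. In both cases the pair is a regret
  of one of its members, so it suffices to count regrets.

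  A query creates no regret: the loser is dismissed, and anyone preferred to the
  winner was already preferred to the old favourite. An event reverses the order
  of a single pair, so it creates at most one regret, and only if it is critical.

  It remains to count the regrets of a man $x$ just after the reset that begins a
  scan. His favourite $y$ is then the first entry of $U$, and each regret $u$
  satisfies
  \[
    \tpi_x(y)+2d\;\le\;\tpi_x(u)\;\le\;\pi_x(u)+\delta_x
      \;<\;\pi_x(y)+\delta_x\;\le\;\tpi_x(y)+2\delta_x .
  \]
  There are at most $2(\delta_x-d)^+$ such $u$. A reset discards all his earlier
  regrets, so only his last one counts. Summing over the players gives the
  claim.
\end{proof}

\begin{theorem}\label{thm.main}
  Let $\alpha$ be constant. Suppose that the men's initial lists are uniform, and
  independent of one another and of the women's initial lists. Then at any time
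  $t\ge3n^2\lceil\log_2n\rceil$, the matching maintained has $O((\log n)^2)$
  blocking pairs in expectation and with high probability.
\end{theorem}
\begin{proof}
  Fix an integer $c\ge2$. Put $P=(c+5)n\ell$ and $T=4dP=O(n\ell^2)$, and take $n$
  large enough that $2T\le n^2$. Call a time $s\ge0$ \emph{good} if the run
  started at $s$ satisfies the following:
  \begin{enumerate}[label=(\alph*)]
    \item it ends by time $s+T$;
    \item at most $4\alpha T/(n-1)+\ell^2$ events from time $s$ to time $s+2T$
      are critical for it;
    \item $\Delta\le\ell^2$, provided that $s\ge2n^2\ell$.
  \end{enumerate}
  By Lemma~\ref{lem.proposals}, (a) fails with probability at most $n^{-c-4}$.
  Given any past, an event is critical with probability at most $1/(n-1)$. So (b)
  and (c) each fail with probability at most $2^{-\ell^2}$, by
  Lemmas~\ref{lem.tail} and~\ref{lem.excess} respectively.

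  No run lasts more than $4dn^2$ steps. Hence the run in progress at time $t$
  and its predecessor, if it has one, start in $[t-8dn^2,t]$. For large $n$ this
  interval contains at most $n^3$ start times, and all of them are good except
  with probability $n^3(n^{-c-4}+2\cdot2^{-\ell^2})\le n^{-c}$.

  Suppose they are all good. By (a), the run in progress started after time
  $t-T>0$. It therefore has a predecessor, which by (a) again started at a time
  $s\ge t-2T\ge2n^2\ell$. The output of this predecessor is the matching held at
  time $t$. By Claim~\ref{claim.regret}, (b) and (c), its number of blocking
  pairs is at most
  \[
    \frac{4\alpha T}{n-1}+3\ell^2=O((\log n)^2).
  \]
  For the expectation, take $c=2$ and recall that a matching has at most $n^2$
  blocking pairs.
\end{proof}

\end{document}
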